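\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\inv}{\operatorname{inv}}

\title[A conditional lower bound for the Demazure product]{A conditional lower bound for the Demazure product via rectangle stabbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Demazure product of two permutations of $n$ letters, or equivalently the min-plus product of two simple unit-Monge matrices, can be computed in time $O(n \log n)$ by an algorithm of Tiskin. Landau asked whether linear time is possible. We give a conditional negative answer, by proving that the problem is at least as hard as Dictionary Matching. This is the problem at the base of the Kempa--Kociumaka hardness hierarchy for word RAM running time $n\sqrt{\log n}$. The same hardness holds for verifying a product and for computing its length. The proof shows that a single Demazure product determines which points of a given set are covered by a given family of rectangles. We also prove that comparison in Bruhat order is equivalent, under linear-time reductions, to bounding the depth of a family of rectangles.
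\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma_i \in S_n$ for the transposition of $i$ and $i+1$. The \emph{Demazure product} is the associative operation $\star$ on $S_n$ for which $\alpha \star \sigma_i$ is whichever of $\alpha$ and $\alpha\sigma_i$ has more inversions. Applying this rule along a reduced word for $\beta$ computes $\alpha \star \beta$, but may take quadratic time.

Faster algorithms rest on a description by matrices. Attach to $\alpha \in S_n$ the $(n+1)\times(n+1)$ matrix
$$s_\alpha(a,b) = \#\{ j : b \le j \le n,\ \alpha(j) < a \}, \qquad 1 \le a,b \le n+1.$$
Then $\star$ becomes multiplication in the min-plus semiring:
\begin{equation}
\label{eq:minplus}
s_{\alpha\star\beta}(a,b) = \min_{1 \le \ell \le n+1} \Big[ s_\alpha(a,\ell) + s_\beta(\ell,b) \Big].
\end{equation}
This is due to Tiskin \cite{Tis15}; we use it in the form given by Pflueger \cite[Theorem A and \S 8.2]{Pfl22}. Up to transposition, the matrices $s_\alpha$ are the \emph{simple unit-Monge matrices} of string comparison, where Equation \eqref{eq:minplus} is used to join two blocks of an alignment graph (see Appendix \ref{app:monge}).

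Tiskin first computed $\alpha \star \beta$ in time $O(n^{1.5})$ \cite{Tis08}. Landau then asked whether time $O(n)$ suffices. The question is recorded in \cite{Tis15}, which achieves $O(n \log n)$. Sorting offers no obstruction here, since the data are integers between $1$ and $n$. Indeed, the ordinary product $\alpha\beta$ takes linear time.

This paper identifies an obstruction. A number of basic problems, among them counting inversions, the Burrows--Wheeler transform and LZ77 factorization, take time $O(n \sqrt{\log n})$ on inputs of $n$ machine words, and are not known to take linear time. Kempa and Kociumaka \cite{KK25} showed that all of them are at least as hard as one problem, Dictionary Matching. We prove that the Demazure product is too (Theorem \ref{thm:hard}). So the answer to Landau's question is no, unless Dictionary Matching can be solved in linear time.

The reason is geometric. The minimum in Equation \eqref{eq:minplus}, read along the antidiagonal $a+b = n+2$, carries out a plane sweep over an arbitrary family of signed rectangles. For a suitable family, the outcome of the sweep determines the entire product (Theorem \ref{thm:stab}).

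\subsection{Conventions and key definitions}

We write $[n] = \{1,\dots,n\}$, and $\delta(\cdot)$ for the indicator of a statement. Logarithms have base $2$. Permutations are composed as functions, $\inv(\alpha)$ is the number of inversions of $\alpha$, and $w_0 \in S_n$ is the reversal $j \mapsto n+1-j$. If $S \subseteq [n-1]$ contains no two consecutive integers, then $\sigma_S$ is the product of the commuting transpositions $\sigma_i$, $i \in S$. In the \emph{Bruhat order}, $\alpha \le \beta$ if and only if $s_\alpha \le s_\beta$ entrywise \cite[Theorem 2.1.5]{BB05}.

Running times refer to the word RAM with word size logarithmic in the input size. Permutations are stored in one-line notation, one entry per word. A \emph{time bound} is a nondecreasing function $T$ with $T(n) \ge n$. All reductions constructed below are deterministic.

A \emph{rectangle} is a closed set $[x_1,x_2]\times[y_1,y_2]$ with $x_1 \le x_2$ and $y_1 \le y_2$. In a list of $m$ points and rectangles, repetitions are allowed, and coordinates are nonnegative integers of $O(\log m)$ bits. Such coordinates can be radix sorted in time $O(m)$. A point is \emph{covered} if it lies in at least one rectangle of the list.

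An instance of \emph{Dictionary Matching} \cite{KK25} consists of a binary text $X$ with $|X| \ge 2$, together with $\lfloor |X|/\log |X| \rfloor$ binary patterns of common length $2\lfloor \log |X| \rfloor$. All strings are packed into machine words. The task is to decide whether some pattern occurs as a substring of $X$. The \emph{size} of the instance is $n = \lceil |X|/\log |X| \rceil$, so the instance occupies $\Theta(n)$ words.

\subsection{Main results}

Our first theorem exhibits Demazure products that solve a batch of stabbing queries. It is proved in Section \ref{sec:stab}.

\begin{mainthm}
\label{thm:stab}
Given $p$ points and $q$ rectangles, let $n = 2(p+q)$. In time $O(n)$ one can compute permutations $\alpha,\beta \in S_n$ and distinct, pairwise nonconsecutive integers $t_1,\dots,t_p \in [n-1]$ such that
$$\alpha \star \beta = \sigma_S\, w_0, \qquad \text{where } S = \{ t_i : \text{the $i$th point is not covered} \}.$$
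\end{mainthm}

These products are known in advance to within $\pm 1$ in every entry of their one-line notation. Nevertheless they are hard to compute, and even to check. The following is our main result, and is proved in Section \ref{sec:dm}.

\begin{mainthm}
\label{thm:hard}
Let $T$ be a time bound. Suppose that any one of the following tasks can be carried out in time $T(n)$, for all $\alpha,\beta,\gamma \in S_n$.
\begin{enumerate}
\item Compute $\alpha \star \beta$.
\item Decide whether $\alpha \star \beta = \gamma$.
\item Decide whether $\alpha \star \beta \le \gamma$.
\item Compute $\inv(\alpha\star\beta)$.
\end{enumerate}
Then Dictionary Matching instances of size $n$ can be solved in time $O(T(Cn))$, where $C$ is an absolute constant.
\end{mainthm}

In particular, a positive answer to Landau's question would put Dictionary Matching in linear time. Even a bound $O(n \log^{1/2-\varepsilon} n)$ for the product would improve the $O(n\sqrt{\log n})$ algorithm for Dictionary Matching by a power of $\log n$. A version for approximate products is given in Proposition \ref{prop:approx}.

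\begin{warning}
Theorem \ref{thm:hard} is an unconditional reduction, but the resulting answer to Landau's question is conditional. We prove no unconditional superlinear lower bound, and we do not prove a matching upper bound. The hypothesis is the one under which hardness is established in \cite{KK25}.
\end{warning}

The same construction pins down the complexity of the special case $\gamma = w_0$ of task (2). This is proved in Section \ref{sec:bruhat}.

\begin{mainthm}
\label{thm:bruhat}
Each of the following problems reduces to each of the others in linear time.
\begin{enumerate}
\item Given $\eta, \xi \in S_n$, decide whether $\eta \le \xi$.
\item Given $\alpha,\beta \in S_n$, decide whether $\alpha\star\beta = w_0$.
\item Given $n$ rectangles and an integer $\theta \ge 0$, decide whether every point of the plane lies in at most $\theta$ of them.
\end{enumerate}
\end{mainthm}

\subsection{Background on unit-Monge multiplication}

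Besides Tiskin's algorithm, there is an $O(n \log n)$ algorithm of Sakai \cite{Sak11}. Russo \cite{Rus12}, and later Gawrychowski, Gorbachev and Kociumaka \cite{GGK24}, treat the larger class of Monge matrices with few nonzero mixed second differences. Since that class contains the matrices $s_\alpha$, Theorem \ref{thm:hard} applies to their problem as well. We know of no earlier superlinear lower bound for unit-Monge multiplication on the word RAM, conditional or not.

The running time $n\sqrt{\log n}$ was singled out by Chan and P\u{a}tra\c{s}cu \cite{CP10}, who attained it for counting inversions. From Kempa and Kociumaka \cite{KK25} we take the equivalence of Dictionary Matching with a problem called String Nesting, and the observation that the latter concerns points and rectangles. Our contribution is the passage from points and rectangles to Demazure products.

Two ingredients of that passage have precedents. It is classical that multiplying a permutation by a transposition changes its rank function by the indicator of a rectangle, up to sign; see \cite[\S 2.1]{BB05}. The idea of concealing a general minimization along the antidiagonal of a product of two planar distance matrices appears in the lower bounds of Abboud and Dahlgaard \cite{AD16} for dynamic planar graphs. Their construction stores an $n \times n$ matrix in the weights of a grid. Here the two factors are permutations, and the reduction must run in linear time.

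\subsection{Outline of the paper}

Section \ref{sec:anti} computes the antidiagonal of $s_{\alpha\star\beta}$. Section \ref{sec:boxes} converts a family of signed boxes into a pair of permutations, and Section \ref{sec:stab} specializes this to prove Theorem \ref{thm:stab}. Section \ref{sec:dm} deduces Theorem \ref{thm:hard} and its approximate version. Section \ref{sec:bruhat} proves Theorem \ref{thm:bruhat}. Appendix \ref{app:monge} matches our notation with that of the string comparison literature.

\section{The antidiagonal of a min-plus product}
\label{sec:anti}

This section rewrites the entries of Equation \eqref{eq:minplus} with $a+b = n+2$ as maxima of a difference of two counting functions.

\begin{defn}
For $\pi \in S_n$ and $0 \le t,h \le n$, let
$$r_\pi(t,h) = \#\{ u \in [t] : \pi(u) \le h \}.$$
The \emph{outflow} of $\pi$ at $t$ is
$$e_\pi(t) = t - r_\pi(t,t) = \#\{ u \in [t] : \pi(u) > t \}.$$
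\end{defn}

Thus $e_\pi(t) = 0$ if and only if $\pi$ maps $[t]$ onto itself. All outflows of $\pi$ can be computed in time $O(n)$, because $e_\pi(0) = 0$ and
\begin{equation}
\label{eq:outflowStep}
e_\pi(t) - e_\pi(t-1) = \delta(\pi(t) > t) - \delta(\pi^{-1}(t) < t).
\end{equation}
Since $s_\pi(h+1,t+1) = h - r_\pi(t,h)$, Bruhat order takes the form
\begin{equation}
\label{eq:bruhatR}
\eta \le \xi \quad \Longleftrightarrow \quad r_\xi(t,h) - r_\eta(t,h) \le 0 \ \text{ for all } 0 \le t,h \le n.
\end{equation}

\begin{prop}
\label{prop:anti}
Let $\xi,\eta \in S_n$, and define $\pi \in S_n$ by $\xi^{-1} \star (\eta w_0) = \pi w_0$. Then for all $0 \le t \le n$,
$$e_\pi(t) = \max_{0 \le h \le n} \Big[ r_\xi(t,h) - r_\eta(t,h) \Big].$$
\end{prop}

\begin{proof}
For any $\rho \in S_n$, the substitution $u = n+1-j$ gives
\begin{equation}
\label{eq:reverse}
s_{\rho w_0}(h+1,n+1-t) = \#\{ j \ge n+1-t : \rho(n+1-j) \le h \} = r_\rho(t,h).
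\end{equation}
The substitution $j = \xi(u)$ gives
$$s_{\xi^{-1}}(t+1,h+1) = \#\{ u \in [t] : \xi(u) > h \} = t - r_\xi(t,h).$$
Now put $a = t+1$, $b = n+1-t$ and $\ell = h+1$ in Equation \eqref{eq:minplus}. Applying Equation \eqref{eq:reverse} with $\rho = \pi$ on the left and $\rho = \eta$ on the right, we obtain
$$r_\pi(t,t) = \min_{0 \le h \le n} \Big[ t - r_\xi(t,h) + r_\eta(t,h) \Big].$$
Subtract both sides from $t$.
\end{proof}

The identity is the only permutation whose outflows all vanish. Together with Equation \eqref{eq:bruhatR}, this recovers a standard fact.

\begin{cor}
\label{cor:w0}
For $\xi,\eta \in S_n$, we have $\xi^{-1}\star(\eta w_0) = w_0$ if and only if $\eta \le \xi$.
\end{cor}

Outflows do not determine a permutation in general. They do in the case that we need.

\begin{lemma}
\label{lem:outflowSigma}
Let $S \subseteq [n-1]$ contain no two consecutive integers. If $e_\pi(t) = \delta(t \in S)$ for all $0 \le t \le n$, then $\pi = \sigma_S$.
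\end{lemma}

\begin{proof}
Let $u \in [n]$. If neither $u-1$ nor $u$ belongs to $S$, then $\pi$ preserves both $[u-1]$ and $[u]$, so it fixes $u$. If $t \in S$, then $t-1, t+1 \notin S$, so $\pi$ preserves $[t-1]$ and $[t+1]$, and hence $\{t,t+1\}$. It does not preserve $[t]$, so it exchanges $t$ and $t+1$.
\end{proof}

\section{Signed boxes}
\label{sec:boxes}

We now show that a signed sum of rectangles in general position is always a difference $r_\xi - r_\eta$, with $\xi$ and $\eta$ read off from the corners.

\begin{defn}
A \emph{box} is a set $B = \big( [a,b) \times [c,d) \big) \cap \ZZ^2$, where $a<b$ and $c<d$ are integers. We omit ``$\cap\, \ZZ^2$'' from the notation. A \emph{standard family} $\cB$ is a list of $m$ boxes, each with a sign $\epsilon(B) = \pm 1$, such that the $2m$ numbers $a,b$ are exactly $1,\dots,2m$, and the $2m$ numbers $c,d$ are exactly $1,\dots,2m$. Its \emph{depth function} is
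$$D_\cB(t,h) = \sum_{B \in \cB} \epsilon(B)\, \delta\big( (t,h) \in B \big), \qquad 0 \le t,h \le 2m.$$
\end{defn}

\begin{defn}
\label{defn:corner}
The \emph{corner permutations} of a standard family of $m$ boxes are the elements $\xi,\eta \in S_{2m}$ defined as follows. For each box $B = [a,b)\times[c,d)$, set
\begin{align*}
\xi(a) &= c, & \xi(b) &= d, & \eta(a) &= d, & \eta(b) &= c && \text{if } \epsilon(B) = +1,\\
\xi(a) &= d, & \xi(b) &= c, & \eta(a) &= c, & \eta(b) &= d && \text{if } \epsilon(B) = -1.
\end{align*}
\end{defn}

The pairs $\{a,b\}$ partition $[2m]$, and so do the pairs $\{c,d\}$. Hence $\xi$ and $\eta$ are well-defined permutations. They can be written down in time $O(m)$.

\begin{lemma}
\label{lem:corner}
The corner permutations of a standard family $\cB$ satisfy $r_\xi - r_\eta = D_\cB$.
\end{lemma}

\begin{proof}
Fix $t,h$, and abbreviate $Q(u,v) = \delta(u \le t)\,\delta(v \le h)$. Then $r_\rho(t,h) = \sum_u Q(u,\rho(u))$ for every permutation $\rho$. For a box $B = [a,b)\times[c,d)$,
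\begin{align*}
\delta\big((t,h) \in B\big) &= \big( \delta(a \le t) - \delta(b \le t) \big)\big( \delta(c \le h) - \delta(d \le h) \big)\\
&= Q(a,c) + Q(b,d) - Q(a,d) - Q(b,c).
\end{align*}
By Definition \ref{defn:corner}, multiplying this by $\epsilon(B)$ gives
$$\sum_{u \in \{a,b\}} \big[ Q(u,\xi(u)) - Q(u,\eta(u)) \big].$$
Sum over all boxes.
\end{proof}

Proposition \ref{prop:anti} and Lemma \ref{lem:corner} combine to show that one product finds the greatest depth on every vertical line.

\begin{cor}
\label{cor:sweep}
Let $\xi,\eta \in S_n$ be the corner permutations of a standard family $\cB$, and write $\xi^{-1} \star (\eta w_0) = \pi w_0$. Then for all $0 \le t \le n$,
$$e_\pi(t) = \max_{0 \le h \le n} D_\cB(t,h).$$
\end{cor}

\section{Points and rectangles}
\label{sec:stab}

To prove Theorem \ref{thm:stab}, we give each point the sign $+1$ and each rectangle the sign $-1$, and arrange for no two points to share a vertical line.

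\begin{lemma}
\label{lem:standardize}
Given $p$ points and $q$ rectangles, let $n = 2(p+q)$. In time $O(n)$ one can compute a standard family $\cB$ of $p+q$ boxes, and distinct, pairwise nonconsecutive $t_1,\dots,t_p \in [n-1]$, such that for all $0 \le t \le n$,
$$\max_{0 \le h \le n} D_\cB(t,h) = \delta(t \in S),$$
where $S = \{t_i : \text{the $i$th point is not covered}\}$.
\end{lemma}

\begin{proof}
Give each object two keys on the horizontal axis. If the $i$th point has first coordinate $x$, its keys are $(x,1,2i)$ and $(x,1,2i+1)$. If the $j$th rectangle has horizontal side $[x_1,x_2]$, its keys are $(x_1,0,j)$ and $(x_2,2,j)$. These $n$ keys are distinct. Radix sort them in lexicographic order, and replace each by its rank in $[n]$. The keys of the $i$th point receive consecutive ranks $t_i, t_i+1$, and the keys of the $j$th rectangle receive ranks $a_j < b_j$. The pairs $\{t_i,t_i+1\}$ are disjoint, so the $t_i$ are distinct and pairwise nonconsecutive. The middle entries of the keys ensure that
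\begin{equation}
\label{eq:ranks}
x_1 \le x \le x_2 \quad\Longleftrightarrow\quad a_j \le t_i < b_j.
\end{equation}
Treat the vertical axis in the same way, obtaining ranks $h_i, h_i+1$ and $c_j<d_j$.

Let $\cB$ consist of the one-element boxes $[t_i,t_i+1)\times[h_i,h_i+1)$ with sign $+1$, and the boxes $[a_j,b_j)\times[c_j,d_j)$ with sign $-1$. This is a standard family. Away from the positions $(t_i,h_i)$ we have $D_\cB \le 0$. By Equation \eqref{eq:ranks} and its vertical counterpart,
$$D_\cB(t_i,h_i) = 1 - \#\{ j : \text{the $j$th rectangle contains the $i$th point} \}.$$
Finally, $D_\cB(t,0) = 0$ for all $t$. So the maximum over $h$ is $1$ if $t \in S$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Take $\cB$ and $t_1,\dots,t_p$ from Lemma \ref{lem:standardize}. Let $\xi,\eta$ be the corner permutations of $\cB$, and put $\alpha = \xi^{-1}$ and $\beta = \eta w_0$. All of this takes time $O(n)$. Write $\alpha\star\beta = \pi w_0$. Corollary \ref{cor:sweep} gives $e_\pi(t) = \delta(t \in S)$ for all $t$, so $\pi = \sigma_S$ by Lemma \ref{lem:outflowSigma}.
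\end{proof}

\begin{eg}
Take the rectangle $[0,3]\times[0,2]$ and the points $(1,1)$ and $(2,3)$. The family $\cB$ has the negative box $[1,6)\times[1,4)$ and the positive boxes $[2,3)\times[2,3)$ and $[4,5)\times[5,6)$. Thus $t_1 = 2$, $t_2 = 4$, and in one-line notation
$$\xi = 423561, \qquad \eta = 132654, \qquad \alpha = 623145, \qquad \beta = 456231.$$
A reduced word for $\beta$ is $(\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5)(\sigma_2\sigma_3\sigma_4)(\sigma_1\sigma_2\sigma_3)$. Demazure multiplication of $\alpha$ by the three groups in turn produces $632451$, then $634521$, then $645321$. So $\alpha\star\beta = \sigma_4 w_0$, which records that only the second point is uncovered.
\end{eg}

\section{Hardness from Dictionary Matching}
\label{sec:dm}

This section connects Theorem \ref{thm:stab} to the hierarchy of \cite{KK25}.

\subsection{String Nesting}

An instance of \emph{String Nesting} has parameters $k \ge 2$ and $\mu = 2\lfloor \log k \rfloor$. It consists of $k$ pairs $(X,Y)$ of binary strings with $|X| = |Y| = \mu$, and $k$ pairs $(A,B)$ of binary strings with $|A|+|B| = \mu$, all packed. The task is to decide whether, for some pair of each kind, $A$ is a suffix of $X$ and $B$ is a prefix of $Y$. We use one direction of the following equivalence.

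\begin{thm}[{Kempa--Kociumaka \cite[Theorem 1.2]{KK25}}]
\label{thm:KK}
Let $N \ge 2$, and let the word size $w$ satisfy $1 + \log N \le w = O(\log N)$. If one of Dictionary Matching and String Nesting can be solved in time $V(N)$, given $N$ and an instance with at most $N$ binary symbols, then the other can be solved in time $O(V(N))$, given $N$ and an instance with at most $N$ binary symbols.
\end{thm}

The next lemma spells out the geometric reading of String Nesting from \cite[\S 1.2]{KK25}.

\begin{lemma}
\label{lem:dm}
Let $U$ be a time bound. Suppose that, for any list of $m$ points and rectangles, one can decide in time $U(m)$ whether some point is covered. Then Dictionary Matching instances of size $n$ can be solved in time $O(U(C_0 n))$, for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Consider an instance of String Nesting with at most $N$ symbols. Then $k\mu \le N$, so $k \le M$, where $M = \lceil C_1 N/\log N \rceil$ for an absolute constant $C_1$.

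Read binary strings as integers, most significant bit first, and let a bar denote reversal. The strings of length $\mu$ with prefix $B$ form the interval of integers
$$I(B) = \big[\, B\,0^{\mu-|B|},\ B\,1^{\mu-|B|} \,\big].$$
So $A$ is a suffix of $X$ and $B$ is a prefix of $Y$ if and only if the point $(\overline{X},Y)$ lies in the rectangle $I(\overline{A}) \times I(B)$. A table of the reversals of all $\lfloor \log k\rfloor$-bit strings takes time $O(k)$ to build. After that, each point and each rectangle takes constant time.

Repeat one point and one rectangle until there are $M$ of each. The coordinates have at most $2\log M$ bits, and $\log M = \Theta(\log N)$. The assumed algorithm therefore solves the instance in time $O(U(2M))$. By Theorem \ref{thm:KK}, the same bound holds for Dictionary Matching with at most $N$ symbols. An instance of size $n$ has $N = O(n \log n)$ symbols, so $M = O(n)$.
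\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Given $p$ points and $q$ rectangles, with $m = p+q$, compute $\alpha,\beta \in S_{2m}$ and $t_1,\dots,t_p$ as in Theorem \ref{thm:stab}. Put $S_0 = \{t_1,\dots,t_p\}$ and $\gamma = \sigma_{S_0} w_0$. Then $\alpha\star\beta = \sigma_S w_0$ with $S \subseteq S_0$, and
$$\inv(\alpha\star\beta) = \binom{2m}{2} - |S|, \qquad \inv(\gamma) = \binom{2m}{2} - p.$$
We claim that the following are equivalent.
\begin{enumerate}
\item[(a)] No point is covered.
\item[(b)] $\alpha\star\beta = \gamma$.
\item[(c)] $\alpha\star\beta \le \gamma$.
\item[(d)] $\inv(\alpha\star\beta) \le \binom{2m}{2} - p$.
\end{enumerate}
Statement (a) says that $S = S_0$, which gives (b) and hence (c). The number of inversions is monotone in Bruhat order, so (c) implies (d). Statement (d) says that $|S| \ge p$, which forces $S = S_0$.

So one execution of any of the four tasks, plus $O(m)$ further steps, decides whether some point is covered. Apply Lemma \ref{lem:dm} with $U(m) = O(T(2m))$.
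\end{proof}

\subsection{Approximate products}

The reduction survives small additive errors in the matrix $s_{\alpha\star\beta}$.

\begin{prop}
\label{prop:approx}
Fix $0 \le \kappa < 1/2$. Suppose that, given $\alpha,\beta \in S_n$, one can compute in time $O(n)$ a permutation $\gamma' \in S_n$ with $|s_{\gamma'} - s_{\alpha\star\beta}| \le \log^\kappa n$ entrywise. Then Dictionary Matching instances of size $n$ can be solved in time $O(n \log^\kappa n)$.
\end{prop}

\begin{proof}
Given $m$ points and rectangles, let $\cB$, $t_i$ and $S$ be as in Lemma \ref{lem:standardize}. Put $K = \lceil 2(2\log m)^\kappa \rceil + 1$. We may assume that $m$ is large enough that $2Km \le m^2$. Then $\log^\kappa (2Km) < K/2$.

For each $j \in [K]$, make a copy of $\cB$ in which every endpoint $v$, on either axis, is replaced by $(v-1)K+j$. The $K$ copies together form a standard family $\cB'$ of $Km$ boxes. For $0 \le z \le 2Km$, let $z^{(j)} = \lfloor (z-j)/K \rfloor + 1$. This lies between $0$ and $2m$, and $(v-1)K + j \le z$ if and only if $v \le z^{(j)}$. Also $(Kt)^{(j)} = t$. Hence
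$$D_{\cB'}(Kt,z) = \sum_{j=1}^K D_\cB\big(t, z^{(j)}\big).$$
The right side is at most $K \max_h D_\cB(t,h)$, with equality when $z = Kh$ for a maximizing $h$. So its maximum over $z$ is $K\,\delta(t \in S)$.

Let $\xi,\eta$ be the corner permutations of $\cB'$, and write $\xi^{-1}\star(\eta w_0) = \pi w_0$. By Corollary \ref{cor:sweep}, $e_\pi(Kt) = K\,\delta(t \in S)$. Run the assumed algorithm on $\xi^{-1}$ and $\eta w_0$, and write its output as $\pi' w_0$. Equation \eqref{eq:reverse} shows that $|e_{\pi'} - e_\pi| < K/2$ everywhere. Thus the $i$th point is covered if and only if $e_{\pi'}(Kt_i) < K/2$. By Equation \eqref{eq:outflowStep}, all of these tests take time $O(Km) = O(m \log^\kappa m)$ in total. Apply Lemma \ref{lem:dm}.
\end{proof}

\section{Bruhat order and the depth of rectangles}
\label{sec:bruhat}

We finish with the question of whether a product equals $w_0$. In terms of Corollary \ref{cor:sweep}, this concerns the maximum of $D_\cB$ over the whole plane rather than over each vertical line.

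\begin{proof}[Proof of Theorem \ref{thm:bruhat}]
The map $(\xi,\eta) \mapsto (\xi^{-1},\eta w_0)$ is an involution of $S_n \times S_n$, computable in linear time. So problems (1) and (2) are equivalent by Corollary \ref{cor:w0}.

To reduce (1) to (3), consider the $3n$ rectangles
$$[u,n]\times[\xi(u),n], \qquad [0,u-1]\times[0,n], \qquad [u,n]\times[0,\eta(u)-1] \qquad (u \in [n]).$$
Let $(t,h)$ be an integer point of $[0,n]^2$. It lies in exactly $r_\xi(t,h)$ rectangles of the first kind. For each $u$, it lies in neither of the other two if $u \le t$ and $\eta(u) \le h$, and in exactly one of them otherwise. So it lies in $n + r_\xi(t,h) - r_\eta(t,h)$ rectangles in all. A nonempty intersection of these rectangles contains an integer point. By Equation \eqref{eq:bruhatR}, $\eta \le \xi$ if and only if no point lies in more than $\theta = n$ of them.

To reduce (3) to (1), we may assume $\theta < n$. On each axis, rank the $2n$ endpoints as in the proof of Lemma \ref{lem:standardize}, so that lower endpoints precede upper endpoints in case of ties. Add $\theta$ to every rank, and give the resulting $n$ boxes the sign $+1$. A nonempty set of rectangles has a common point if and only if, on each axis, its largest lower endpoint is at most its smallest upper endpoint. This happens if and only if the corresponding boxes have a common element.

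Adjoin the boxes $[i,\theta+2n+i) \times [i,\theta+2n+i)$ for $i \in [\theta]$, with sign $-1$. The result is a standard family $\cB$ in which every negative box contains every positive box. At a position lying in exactly $d \ge 1$ positive boxes we have $D_\cB = d - \theta$, and at all other positions $D_\cB \le 0$. So $D_\cB \le 0$ everywhere if and only if no point lies in more than $\theta$ rectangles. By Lemma \ref{lem:corner} and Equation \eqref{eq:bruhatR}, this holds if and only if the corner permutations of $\cB$ satisfy $\eta \le \xi$.
\end{proof}

\begin{rem}
For the permutations of Theorem \ref{thm:stab}, the equation $\alpha\star\beta = w_0$ says that \emph{every} point is covered, whereas Lemma \ref{lem:dm} asks whether \emph{some} point is covered. So Theorem \ref{thm:hard} does not apply to the three problems of Theorem \ref{thm:bruhat}. We do not know whether they are as hard as Dictionary Matching.
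\end{rem}

\appendix
\section{Translation to unit-Monge matrices}
\label{app:monge}

For an $n \times n$ permutation matrix $P$, the associated \emph{simple unit-Monge matrix} is
$$P^\Sigma(i,j) = \sum_{u > i,\ v \le j} P(u,v), \qquad 0 \le i,j \le n.$$
The problem considered in \cite{Tis15} is the following: given the positions of the nonzero entries of two permutation matrices $P$ and $Q$, find those of the permutation matrix $R$ with
$$R^\Sigma(i,k) = \min_{0 \le j \le n} \big[ P^\Sigma(i,j) + Q^\Sigma(j,k) \big].$$
Let $P_\alpha$ have its nonzero entries at $(u,\alpha(u))$. Then $P_\alpha^\Sigma(i,j) = s_\alpha(j+1,i+1)$. By Equation \eqref{eq:minplus}, the inputs $P = P_\beta$ and $Q = P_\alpha$ give the output $R = P_{\alpha\star\beta}$. So the problem in Landau's question is exactly task (1) of Theorem \ref{thm:hard}.

\end{document}
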